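\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=.8in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\A}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\PD}{\partial}
\newcommand{\WF}{\mathrm{WF}_A}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}

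\title[Null space of the backprojection operator in all dimensions]{The null space of the backprojection operator for the spherical mean transform in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The backprojection operator of the spherical mean transform integrates data over the spheres that pass through a point. For centers on the unit sphere in $\Rb^n$, Agrawal, Ambartsoumian, Krishnan and Singhal found its null space when $n$ is odd and the data are compactly supported. We describe the null space for every $n\geq2$, with no condition on the support or growth of the data. In even dimensions it contains no nonzero compactly supported function, and we find the exact threshold: the operator is injective on data bounded by a nondecreasing function $w$ of the distance to the extreme radii if and only if $\int_0^1t^{-1/2}\log w(t)\,\D t=-\infty$. We also prove injectivity in even dimensions for centers on any closed convex $C^2$ hypersurface, for radii below the first radius of tangency. For ellipsoids of axis ratio at most $\sqrt2$, among other surfaces, this covers all the spheres that meet the enclosed domain.
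\end{abstract}
\maketitle

\section{Introduction and statements of main results}

This article concerns a question raised by Rubin \cite{R}: is the backprojection operator of the spherical mean transform (SMT) injective? Agrawal, Ambartsoumian, Krishnan and Singhal \cite{AAKS2} showed that in odd dimensions it is not, and they identified the compactly supported part of its null space. We first remove the restrictions on the dimension and on the support. We then show that in even dimensions the answer to Rubin's question is positive for compactly supported data, and we determine exactly how much decay can replace compact support. Finally, we extend the positive answer from the sphere to convex hypersurfaces.

Let $\Bb$ be the open unit ball in $\Rb^n$, $n\geq 2$, let $\omega_n$ be the area of $\Sn$, and put $Z=\Sn\times(0,2)$. The SMT of $f\in C_c^\infty(\Bb)$ and the backprojection of a continuous function $g$ on $Z$ are
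\[
\Mc f(\theta,t)=\frac1{\omega_n}\int_{\Sn}f(\theta+t\sigma)\,\D S(\sigma),\qquad
Pg(x)=\frac1{\omega_n}\int_{\Sn}g(\theta,|x-\theta|)\,\D S(\theta),\quad x\in\Bb .
\]
On a compact subset of $\Bb$, the function $Pg$ depends only on the values of $g$ on a compact subset of $Z$. Hence $P:C^\infty(Z)\to C^\infty(\Bb)$ is continuous for the topology of locally uniform convergence of all derivatives. We write $\Ker P$ for the null space of this map, and $D=\frac1t\frac{\PD}{\PD t}$.

The operator $P$ occurs in the inversion formulas of thermoacoustic tomography \cite{AER,FHR,FPR,K,N,R}. Since it is the formal adjoint of $\Mc$, the descriptions of the range of $\Mc$ in \cite{AFK,AKQ,AK,FR} supply many elements of $\Ker P$, namely spherical harmonics multiplied by suitable polynomials or Bessel functions of $t$. These do not have compact support. For null spaces of related transforms, see \cite{ER}. The closest earlier result, whose proof uses the range characterization of \cite{AAKS1}, is the following.

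\begin{theorem}[{\cite[Theorem 1.2]{AAKS2}}]\label{old}
Let $n\geq3$ be odd and $g\in C_c^\infty(Z)$. Then $Pg=0$ if and only if $g=D^{n-2}t^{n-2}\Mc f$ for some $f\in C_c^\infty(\Bb)$.
\end{theorem}

The range characterization was carried over to even dimensions in \cite{AAKS3}. We know of no corresponding result on the null space.

To state our results, let $H$ be the Hilbert transform in the variable $t^2$, and define $\Nc:C_c^\infty(\Bb)\to C^\infty(Z)$ by
\[
\Nc=\begin{cases}D^{n-2}t^{n-2}\Mc,& n\text{ odd},\\ HD^{n-2}t^{n-2}\Mc,& n\text{ even},\end{cases}
\qquad Hh(\theta,t)=\frac1\pi\,\mathrm{p.v.}\!\int_0^2\frac{h(\theta,u)}{t^2-u^2}\,2u\,\D u .
\]
Let $\{Y_{ml}\}$ be a real orthonormal basis of spherical harmonics, $m$ being the degree, and expand $g(\theta,t)=\sum g_{ml}(t)Y_{ml}(\theta)$. Let $\Gc$ consist of those $g\in C^\infty(Z)$ for which every $g_{ml}$ is a polynomial in $t^2$ of degree less than $m$. For $m=0$ this means $g_{ml}=0$.

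\begin{theorem}\label{full}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] $\Ker P$ is the closure of $\operatorname{Range}(\Nc)$ in $C^\infty(Z)$.
\item[(ii)] The map $g\mapsto PDg$ sends $\Ker P$ onto $C^\infty(\Bb)$, and its null space in $\Ker P$ is $\Gc$. It sends $\Nc f$ to $c_nf/(1-|x|^2)$, where $c_n\neq0$.
\end{enumerate}
\end{theorem}

Theorem \ref{old} is recovered in Remark \ref{recover}. In even dimensions the Hilbert transform destroys compact support, and the next theorem shows that this cannot be avoided.

\begin{theorem}\label{threshold}
Let $n$ be even and let $w:(0,1]\to[0,1]$ be nondecreasing. Let $X_w$ be the space of continuous functions on $Z$ with $|g(\theta,t)|\leq Cw(\min\{t,2-t\})$ for some $C$. Then $P$ is injective on $X_w$ if and only if
\begin{equation}\label{log}
\int_0^1\frac{\log w(t)}{\sqrt t}\,\D t=-\infty .
\end{equation}
More precisely:
\begin{enumerate}
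\item[(a)] If \eqref{log} holds, $g\in X_w$, and $Pg=0$ in some shell $1-\eta<|x|<1$, then $g=0$.
\item[(b)] If \eqref{log} fails, then $X_w\cap\Ker P$ contains a nonzero function independent of $\theta$.
\end{enumerate}
\end{theorem}

In particular, $P$ is injective on $C_c^\infty(Z)$ exactly when $n$ is even. For even $n$ and $w(t)=\exp(-t^{-\beta})$, it is injective on $X_w$ exactly when $\beta\geq1/2$.

Next let $\Omega\subset\Rb^n$ be a bounded convex domain with $C^2$ boundary, and put
\[
P_\Omega g(x)=\int_{\PD\Omega}g(p,|x-p|)\,\D S(p).
\]
For $p\in\PD\Omega$ define
\[
\ell(p)=\inf\{|p-q|:\ q\in\PD\Omega\setminus\{p\},\ p-q\text{ is normal to }\PD\Omega\text{ at }q\},\qquad \ell^*(p)=\max_{q\in\PD\Omega}|p-q| .
\]
A sphere of radius $t>0$ centered at $p$ meets $\Omega$ when $t<\ell^*(p)$, and it first becomes tangent to $\PD\Omega$ at $t=\ell(p)$. For the unit ball, $\ell=\ell^*=2$.

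\begin{theorem}\label{convex}
Let $n$ be even. Let $g$ be continuous on $\PD\Omega\times(0,\infty)$, with compact support contained in $\{(p,t):0<t<\ell(p)\}$. If $P_\Omega g=0$ in $\Omega$, then $g=0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n$ be even. Suppose that $\Omega$ is an ellipsoid whose longest axis is at most $\sqrt2$ times its shortest, or that all principal curvatures of $\PD\Omega$ lie in one interval $[\kappa,2\kappa]$, $\kappa>0$. Then $g\mapsto P_\Omega g|_\Omega$ is injective on the continuous functions with compact support in the set of all spheres that are centered on $\PD\Omega$ and meet $\Omega$.
\end{corollary}

We have not been able to decide whether $\ell$ can be replaced by $\ell^*$ in Theorem \ref{convex} for every convex domain.

The proofs do not use any range characterization. For Theorem \ref{full} we view $Pg$ and $PDg$ as the Cauchy data of a wave on a spacelike piece of a paraboloid. The ingredients are the plane wave representation of solutions \cite{LP} and a lift to a paraboloid, which appears for centers on a hyperplane in \cite{B}. The identities of Lemma \ref{ident} belong to the circle of known inversion formulas and range conditions \cite{FHR,FPR,FR,K,N}, and we include a proof for completeness. Theorem \ref{threshold} rests on continuation in $|x|$ to the complex plane. Its part (b) adapts the classical construction of functions with vanishing moments (see \cite{Ko}). Theorem \ref{convex} is in the spirit of the antilocality theorem of Segal and Goodman \cite{SG}, and it uses analytic wave front sets in the manner of Boman and Quinto \cite{BQ}.

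We close this section with the standard results that we need. Throughout, $\A=(n-3)/2$. The letter $C$ denotes a positive constant and $c$ a nonzero one, and both may change from line to line. Let $C_m$ be the Gegenbauer polynomial of degree $m$ for the weight $(1-\eta^2)^\A$, with $C_m(1)=1$, and put $k_m(\eta)=C_m(\eta)(1-\eta^2)_+^\A$. The Funk--Hecke theorem gives, for $r=|x|>0$,
\begin{equation}\label{FH}
\int_{\Sn}\gamma(|x-\theta|)Y_{ml}(\theta)\,\D S(\theta)=\frac cr\,Y_{ml}\Big(\frac xr\Big)\int_0^\infty\gamma(t)\,k_m\Big(\frac{1+r^2-t^2}{2r}\Big)t\,\D t .
\end{equation}
The weight here factors as
\begin{equation}\label{Heron}
4r^2\Big(1-\Big(\frac{1+r^2-t^2}{2r}\Big)^2\Big)=(t+1-r)(t-1+r)(1+r-t)(1+r+t).
\end{equation}

Let $E_+$ and $E_-$ be the forward and backward fundamental solutions of $\Box=\PD_t^2-\Delta$. The spatial Fourier transform of $E_+-E_-$ is $\sin(t|\xi|)/|\xi|$. Away from the origin, the analytic wave front set $\WF(E_\pm)$ lies in the conormal bundle of the cone $\pm t=|x|$. The following facts are in \cite[Sections 8.4--8.6]{H}.

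\begin{lemma}\label{micro}
\begin{enumerate}
\item[(a)] If $X\in\supp u$, and $F$ is real analytic near $X$ with $\D F(X)\neq0$ and $F\geq F(X)$ on $\supp u$ near $X$, then both $(X,\pm\D F(X))$ belong to $\WF(u)$.
\item[(b)] If $\mu$ has compact support and $(X,\Xi)\in\WF(E*\mu)$, then there is $X'$ with $(X',\Xi)\in\WF(\mu)$ and $(X-X',\Xi)\in\WF(E)$.
\item[(c)] If $u$ is tempered and $\hat u$ is supported in a closed cone, then all covectors in $\WF(u)$ lie in that cone.
\item[(d)] Let $O_1\subset O_2$ be open convex sets such that every characteristic hyperplane of $\Box$ meeting $O_2$ meets $O_1$. If $\Box u=0$ in $O_2$ and $u=0$ in $O_1$, then $u=0$ in $O_2$.
\end{enumerate}
\end{lemma}

\section{Proofs}

\subsection{The null space without support conditions}
For $0<R\leq1$ put $\Bb_R=\{|x|<R\}$ and $Z_R=\Sn\times(1-R,1+R)$. For $g\in C^\infty(Z_R)$ define
\[
\Pi g(x,\tau)=\frac1{\omega_n}\int_{\Sn}g\Big(\theta,\sqrt{1+2(\tau-x\cdot\theta)}\Big)\D S(\theta)
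\]
on the double cone $|x|+|\tau-R^2/2|<R$. This is a superposition of plane waves, so $(\PD_\tau^2-\Delta)\Pi g=0$. The cap $\{\tau=|x|^2/2,\ |x|<R\}$ is spacelike, and the double cone is its domain of dependence. On the cap,
\begin{equation}\label{cauchy}
\Pi g(x,|x|^2/2)=Pg(x),\qquad \PD_\tau\Pi g(x,|x|^2/2)=PDg(x).
\end{equation}

\begin{lemma}\label{ghost}
Let $g\in C^\infty(Z_R)$. Then $Pg=PDg=0$ in $\Bb_R$ if and only if every $g_{ml}$ is, on $(1-R,1+R)$, a polynomial in $t^2$ of degree less than $m$.
\end{lemma}
\begin{proof}
If $Pg=PDg=0$, then $\Pi g=0$ by \eqref{cauchy} and uniqueness for the Cauchy problem. Regarding $Y_{ml}$ as a homogeneous polynomial, we obtain
\[
0=Y_{ml}(\PD_x)\Pi g(0,\tau)=\frac{(-1)^m}{\omega_n}(D^mg_{ml})(\sqrt{1+2\tau}),\qquad |\tau-R^2/2|<R .
\]
Thus $D^mg_{ml}=0$ on $(1-R,1+R)$.

Conversely, on $\Sn$ the function $\theta\mapsto|x-\theta|^{2j}$ is a polynomial of degree at most $j$. So $P(t^{2j}Y_{ml})=0$ for $j<m$. The harmonic expansions of $g$ and $Dg$ converge in $C^\infty(Z_R)$, and hence $Pg=PDg=0$.
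\end{proof}

\begin{lemma}\label{ident}
For $f\in C_c^\infty(\Bb)$ we have $P\Nc f=0$ and $PD\Nc f=c_nf/(1-|x|^2)$ in $\Bb$, with $c_n\neq0$.
\end{lemma}
\begin{proof}
Regard $t^{n-2}\Mc f$ as a function of $s=t^2$, extended by zero. Its Fourier transform in $s$ is $c\int f(y)e^{-\I\lambda|y-\theta|^2}\D y$, which decays rapidly in $\lambda$. In both parities, $\Nc f$ is obtained from it by the multiplier $c|\lambda|^{n-1}/\lambda$. Therefore
\begin{align*}
\Pi\Nc f(x,\tau)&=c\int_{\Sn}\int_\Rb\frac{|\lambda|^{n-1}}{\lambda}\int f(y)e^{2\I\lambda(\tau-|y|^2/2-(x-y)\cdot\theta)}\,\D y\,\D\lambda\,\D S(\theta)\\
&=c\int_{\Rb^n}\int f(y)e^{\I(x-y)\cdot\xi}\,\frac{\sin((\tau-|y|^2/2)|\xi|)}{|\xi|}\,\D y\,\D\xi ,
\end{align*}
where $\xi=-2\lambda\theta$. That is, $\Pi\Nc f=c(E_+-E_-)*\mu$ with $\mu=f(x)\delta(\tau-|x|^2/2)$.

Take any $R<1$ with $\supp f\subset\Bb_R$. Choose a smooth $\phi$ on $\Rb^n$ with $\sup|\nabla\phi|<1$ and $\phi=|x|^2/2$ on $\Bb_R$. Let $V$ solve the wave equation with $V=0$ and $\PD_\tau V=f/(1-|\nabla\phi|^2)$ on $\tau=\phi(x)$. Applying the wave operator to $V1_{\{\tau>\phi\}}$ or to $-V1_{\{\tau<\phi\}}$ gives $\mu$. These two functions are therefore $E_+*\mu$ and $E_-*\mu$, so $\Pi\Nc f=cV$. Now \eqref{cauchy} gives both identities on $\Bb_R$, and we let $R\to1$.
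\end{proof}

\begin{lemma}\label{span}
Let $q$ be an even or odd polynomial of degree exactly $d$. As $r$ runs over an open subinterval of $(0,1)$, the functions $s\mapsto q((1+r^2-s)/2r)$ span all polynomials of degree at most $d$.
\end{lemma}
\begin{proof}
We have $(2r)^dq((1+r^2-s)/2r)=\sum_{0\le j\le d/2}a_jr^{2j}(r^2+1-s)^{d-2j}$ with $a_0\neq0$. The span contains every coefficient of this polynomial in $r$. For $0\leq i\leq d$, the coefficient of $r^{2i}$ has degree exactly $d-i$ in $s$.
\end{proof}

\begin{lemma}\label{collar}
If $R<1$ and $0\le j<m$, there is $f\in C_c^\infty(\Bb)$ with $\Nc f=t^{2j}Y_{ml}$ on $Z_R$.
\end{lemma}
\begin{proof}
Take $f(y)=f_0(|y|)Y_{ml}(y/|y|)$ with $f_0\in C_c^\infty((R,1))$. We have
\[
\omega_n\int\gamma(t)\Mc f(\theta,t)t^{n-1}\D t=\int f(y)\gamma(|y-\theta|)\D y
\]
for every test function $\gamma$, so \eqref{FH} gives
\[
t^{n-2}\Mc f=c\,Y_{ml}(\theta)\int f_0(r)r^{n-2}k_m\Big(\frac{1+r^2-t^2}{2r}\Big)\D r .
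\]
On $Z_R$ the argument of $k_m$ lies in $(-1,1)$, and
\[
\Nc f=c\,Y_{ml}(\theta)\int f_0(r)\,q_m\Big(\frac{1+r^2-t^2}{2r}\Big)\D r .
\]
Here $q_m$ is the derivative of order $n-2$ of $k_m$ if $n$ is odd, and of the Hilbert transform of $k_m$ if $n$ is even.

On $(-1,1)$, $q_m$ is an even or odd polynomial of degree exactly $m-1$. This is clear for odd $n$. For even $n$, $k_m$ is $(1-\eta^2)_+^{-1/2}$ times a polynomial of degree $m+n-2$ and of definite parity. The claim follows because the Hilbert transform of $T_i(\eta)(1-\eta^2)_+^{-1/2}$ is $-U_{i-1}(\eta)$ on $(-1,1)$, where $T_i,U_i$ are the Chebyshev polynomials and $U_{-1}=0$. Lemma \ref{span} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
(i) By Lemma \ref{ident} and continuity, the closure of $\operatorname{Range}(\Nc)$ lies in $\Ker P$. Conversely, let $g\in\Ker P$ and $R<1$. Choose $f\in C_c^\infty(\Bb)$ equal to $c_n^{-1}(1-|x|^2)PDg$ on $\Bb_R$. Then $g-\Nc f$ satisfies the conditions of Lemma \ref{ghost} on $Z_R$. The partial sums of its harmonic expansion converge to it in $C^\infty(Z_R)$. By Lemma \ref{collar}, each of them agrees on $Z_R$ with an element of $\operatorname{Range}(\Nc)$. Since $R$ is arbitrary, (i) follows.

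(ii) In view of Lemmas \ref{ghost} and \ref{ident}, only surjectivity remains. Let $F\in C^\infty(\Bb)$ and $0<R_0<R_1<\dots\to1$. Write $c_n^{-1}(1-|x|^2)F=\sum_{j\geq0}f_j$, where $f_j\in C_c^\infty(\Bb)$ and $f_j=0$ on $\Bb_{R_j}$ for $j\geq1$. Put $\gamma_0=0$. For $j\ge1$, Lemma \ref{ghost} applies to $\Nc f_j$ on $Z_{R_j}$. A partial sum of its expansion thus gives $\gamma_j\in\Gc$ with $\|\Nc f_j-\gamma_j\|_{C^j(\overline{Z}_{R_{j-1}})}\leq2^{-j}$. The series $g=\sum_j(\Nc f_j-\gamma_j)$ converges in $C^\infty(Z)$, and $Pg=0$, $PDg=F$.
\end{proof}

\begin{remark}\label{recover}
Let $n$ be odd and let $g\in\Ker P$ be supported in $Z_R$ with $R<1$. On $(-1,1)$, $k_m$ is an even or odd polynomial of degree $m+n-3$. Apply \eqref{FH} with $R<r<1$, and then Lemma \ref{span}. It follows that $g_{ml}$ is orthogonal, for the measure $t\,\D t$, to the polynomials in $t^2$ of degree at most $m+n-3$. So is $Dg_{ml}$, and hence $PDg=0$ for $|x|>R$. Thus $f=c_n^{-1}(1-|x|^2)PDg$ belongs to $C_c^\infty(\Bb)$. The function $g-\Nc f\in\Gc$ has compact support, so it is zero. This gives Theorem \ref{old}.
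\end{remark}

\subsection{Uniqueness under fast decay}
From now on $n$ is even, so $\A$ is half of an odd integer.

\begin{proof}[Proof of Theorem \ref{threshold}(a)]
We may assume $\eta\leq1/2$. Fix $m,l$ and extend $g_{ml}$ by zero. For $z\in\Cb\setminus\Rb$ define, with principal powers,
\[
K(z)=\int_0^2g_{ml}(t)\,C_m\Big(\frac{1+z^2-t^2}{2z}\Big)(t+1-z)^\A(t-1+z)^\A(1+z-t)^\A(1+z+t)^\A\,t\,\D t .
\]
This function is holomorphic. For $|z-1|<1/2$, the kernel multiplying $g_{ml}$ is bounded in $L^1(0,2)$, uniformly in $z$. This needs comment only for $n=2$. In that case, with $r=\operatorname{Re}z$, the kernel is at most $C|t-|1-r||^{-1/2}|1+r-t|^{-1/2}$, and the two singular points stay apart.

Let $r>0$. At most one of the four factors in \eqref{Heron} is negative. When one is, the limits of the kernel as $z\to r\pm\I0$ are opposite. By \eqref{FH} and dominated convergence,
\begin{equation}\label{sum}
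\int_{\Sn}g_{ml}(|x-\theta|)Y_{ml}(\theta)\,\D S(\theta)=c\,r^{2-n}\big(K(r+\I0)+K(r-\I0)\big)Y_{ml}(x/r),\qquad |x|=r .
\end{equation}
By hypothesis, $K(r+\I0)+K(r-\I0)=0$ for $1-\eta<r<1$. By Morera's theorem, $\widetilde K(z)=\operatorname{sgn}(\operatorname{Im}z)K(z)$ extends to a bounded holomorphic function on the slit disc $\{|z-1|<\eta\}\setminus[1,\infty)$.

For $0<\rho<\eta$, let $K_\rho$ be the part of the integral taken over $\rho\leq t\leq2-\rho$. Then $|K-K_\rho|\leq Cw(\rho)$ for nonreal $z$ with $|z-1|<\eta$. In the full disc $|z-1|<\rho$ all four factors have positive real part, so $K_\rho$ is holomorphic there, and $|K_\rho|\leq C$. Adding the two boundary values of $K$ shows that $|K_\rho|\leq Cw(\rho)$ on the radius $(1-\rho,1)$. By the two constants theorem, $|K_\rho|\leq Cw(\rho)^\vartheta$ for $|z-1|\leq\rho/2$, where $\vartheta\in(0,1)$ is an absolute constant. The constants do not depend on $\rho$, so
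\[
|\widetilde K(z)|\leq Cw(2|z-1|)^\vartheta,\qquad |z-1|<\eta/2 .
\]

The function $\widetilde K(1-\zeta^2)$ is bounded and holomorphic on a half disc about $0$ in $\operatorname{Re}\zeta>0$. Its boundary values at $\zeta=\I y$ are at most $Cw(2y^2)^\vartheta$ in modulus for almost every $y$. By \eqref{log}, their logarithm is not integrable near $y=0$. Hence $\widetilde K=0$, and $K=0$ throughout $\Cb\setminus\Rb$.

Now \eqref{sum} says that the convolution of $g_{ml}(|\cdot|)$ with the measure $Y_{ml}\,\D S$ vanishes on all of $\Rb^n$. Both factors have compact support, so their Fourier transforms are entire. Therefore $g_{ml}=0$.
\end{proof}

\subsection{Rapidly decaying elements of the null space}
Put $\nu=\A+\frac12=(n-2)/2$, a nonnegative integer. For a small $\delta\le1/16$ we look for a solution of $Pg=0$ of the form
\begin{equation}\label{ansatz}
g(t)=t^{-\A-1}\varphi(t)+\psi(2-t),
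\end{equation}
where $\varphi$ and $\psi$ are smooth on $(0,\infty)$ and vanish on $[\delta,\infty)$. By \eqref{FH} and \eqref{Heron} with $r=1-u$, the equation $Pg=0$ is equivalent to
\begin{equation}\label{abel}
\int_u^\delta\varphi(t)t^{-\A}(t^2-u^2)^\A p_0(t,u)\,\D t+\int_u^\delta\psi(t)(t-u)^\A p_1(t,u)\,\D t=0,\qquad0<u<\delta .
\end{equation}
Here
\[
p_0=(2-u-t)^\A(2-u+t)^\A,\qquad p_1=(2-t)(2-t-u)^\A(2-t+u)^\A(4-t-u)^\A
\]
are holomorphic for $|t|,|u|<1$ and positive for real arguments.

Apply to \eqref{abel} the operator $y\mapsto(-\PD_v)^{\nu+1}\int_v^\infty(u-v)^{-1/2}y(u)\,\D u$, which is injective on continuous functions vanishing for $u\geq\delta$. After the order of integration is changed, and before differentiation, the kernel acting on $\psi$ is
\[
(t-v)^\nu\int_0^1\sigma^{-1/2}(1-\sigma)^\A p_1(t,v+\sigma(t-v))\,\D\sigma .
\]
The kernel acting on $\varphi$ is $t^\nu F(t,v/t)$, where
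\[
F(t,\xi)=\int_\xi^1(\eta-\xi)^{-1/2}(1-\eta^2)^\A p_0(t,t\eta)\,\D\eta .
\]
The substitution $\eta=\xi+\sigma(1-\xi)$ shows that $F$ is $(1-\xi)^\nu$ times a function holomorphic for $|t|<1/2$ and $\xi\in\{|\xi|<2\}\setminus(-2,-1]$. Put $L=(-\PD_\xi)^{\nu+1}F$. Then \eqref{abel} is equivalent to
\begin{equation}\label{volterra}
\Lc\varphi(v)+b_1(v)\psi(v)+\int_v^\delta B(v,t)\psi(t)\,\D t=0,\qquad
\Lc\varphi(v):=b_0(v)\varphi(v)+\int_v^\delta L\Big(t,\frac vt\Big)\varphi(t)\frac{\D t}t ,
\end{equation}
for $0<v<\delta$. The functions $b_0,b_1$ are smooth and positive on $[0,1/4]$, and $B$ is holomorphic for $|v|,|t|<1$. None of $b_0,b_1,B,L$ depends on $\delta$.

\begin{lemma}\label{coeff}
Write $L(t,\xi)=\sum_{j\geq0}L_j(t)\xi^j$ for $|\xi|<1$. There is $C$ such that $|L_j(0)|\geq1/C$ and $|L_j(t)|\leq C$ for all $j$ and all complex $|t|\leq1/4$.
\end{lemma}
\begin{proof}
By Cauchy's estimates, $p_0(t,t\eta)=\sum_ie_i(t)\eta^i$ with $|e_i(t)|\leq C2^{-i}$. Also $e_0(0)=4^\A$ and $e_i(0)=0$ for $i\geq1$. For $\operatorname{Re}\gamma>N$, differentiation under the integral gives
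\[
\PD_\xi^N\Big|_{\xi=0}\int_\xi^1(\eta-\xi)^\gamma\eta^i(1-\eta^2)^\A\D\eta
=(-1)^N\gamma(\gamma-1)\cdots(\gamma-N+1)\,\frac{\Gamma(\A+1)\Gamma(\frac{\gamma-N+i+1}2)}{2\,\Gamma(\frac{\gamma-N+i+1}2+\A+1)} .
\]
The left side is holomorphic for $\operatorname{Re}\gamma>-1$, so the identity persists at $\gamma=-1/2$. With $N=j+\nu+1$ we obtain
\[
L_j(t)=c\,\frac{\Gamma(N+\frac12)}{j!}\sum_{i\geq0}e_i(t)\beta(i-N),\qquad
\beta(k)=\frac{\Gamma(\frac k2+\frac14)}{\Gamma(\frac k2+\nu+\frac34)} ,
\]
where $c$ depends only on $n$. Both arguments in $\beta(k)$ lie in $\frac14+\frac12\mathbb Z$. Stirling's formula and the reflection formula therefore give $|\beta(k)|\asymp(1+|k|)^{-\nu-1/2}$ for all $k\in\mathbb Z$. Moreover $\Gamma(N+\frac12)/j!\asymp(1+N)^{\nu+1/2}$. This proves the lower bound. The upper bound follows from $1+N\leq(1+i)(1+|i-N|)$.
\end{proof}

Let $\Db=\{|z|<2\delta\}$, and let $H^2\subset L^2(\PD\Db)$ be its Hardy space, with orthogonal projection $\mathcal P_+$. For $\Theta\in L^2(\PD\Db)$ put
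\[
T\Theta(v)=\frac1{2\pi\I}\oint_{\PD\Db}L\Big(z,\frac vz\Big)\Theta(z)\frac{\D z}z,\qquad v\in\Db .
\]

\begin{lemma}\label{toeplitz}
The operator $T:L^2(\PD\Db)\to H^2$ is bounded. One can choose $\delta,\ve_0>0$ so that $h\mapsto T(\Theta_0h)$ is invertible on $H^2$ whenever $|\Theta_0-1|\leq\ve_0$ on $\PD\Db$.
\end{lemma}
\begin{proof}
Write $L_j(z)=\sum_iL_{ji}z^i$, and let $M_i$ be the operator $v^j\mapsto L_{ji}v^j$ on $H^2$. By Lemma \ref{coeff}, $\|M_i\|\leq C4^i$ and $\|M_0^{-1}\|\leq C$, independently of $\delta$. Comparing Taylor coefficients gives $T\Theta=\sum_iM_i\mathcal P_+(z^i\Theta)$. Hence $T$ is bounded, and $h\mapsto T(\Theta_0h)$ differs from $M_0$ by at most $C(\delta+\ve_0)$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(b)]
Fix $\delta$ and $\ve_0$ as in Lemma \ref{toeplitz}. Put $W(t)=w(t)\exp(-t^{-1/4})$. Since \eqref{log} fails, $W$ is positive and nondecreasing, and $\int_0^1t^{-1/2}\log(1/W)\,\D t<\infty$.

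\emph{Step 1: a flat function on a slit plane.}
For $j\geq1$ let $t_j=\sup\{t\in(0,1]:\log(1/W(t))\geq j\}$. Then
\[
\sum_j\sqrt{t_j}=\int_0^1\#\{j:t_j>t\}\frac{\D t}{2\sqrt t}\leq\int_0^1\log\frac1{W(t)}\,\frac{\D t}{2\sqrt t}<\infty .
\]
The function $\zeta(z)=\sqrt{z/(z-\delta)}$ maps $\Cb\setminus[0,\delta]$ into the right half plane. Set $\ve_j=2e\sqrt{t_j/\delta}$ and
\[
\Theta_0=e^{-\ve\sqrt\zeta}\prod_{j\geq J}\Big(1+\frac{\ve_j}\zeta\Big)^{-1}.
\]
We take $\ve>0$ so small and $J$ so large that $|\Theta_0-1|\leq\ve_0$ on $\PD\Db$. Every factor has modulus at most $1$. If $|z|\leq2t\leq\delta/2$, then $|\zeta|\leq2\sqrt{t/\delta}$. In that case each factor with $j\leq\log(1/W(t))$ has modulus at most $|\zeta|/\ve_j\le1/e$. Hence $|\Theta_0(z)|\leq CW(t)$.

For $(\lambda,h)\in\Cb\oplus H^2$ put $\Theta=(\lambda\zeta+h)\Theta_0$ and $\|\Theta\|_*=|\lambda|+\|h\|_{H^2}$. Then $|\Theta|\le C\|\Theta\|_*$ for $|z|\leq3\delta/2$, and
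\begin{equation}\label{flat}
|\Theta(z)|\leq C\|\Theta\|_*W(t)\qquad\text{for }|z|\leq2t\leq\delta/2 .
\end{equation}
Define $\varphi(t)=(\Theta(t-\I0)-\Theta(t+\I0))/(2\pi\I)$ on $(0,\delta)$, and $\varphi=0$ on $[\delta,\infty)$. This function is smooth on $(0,\infty)$, because the factor $e^{-\ve\sqrt\zeta}$ makes it flat at $\delta$.

If $\varphi=0$, then $\Theta$ extends holomorphically to $\Db$ and vanishes to infinite order at $0$. Then $\lambda\zeta+h=0$, so $(\lambda,h)=0$.

\emph{Step 2: the choice of $\psi$.}
Let $0<v\leq\delta/4$. Cauchy's theorem on the slit annulus $2v<|z|<2\delta$ gives
\[
\int_{2v}^\delta L\Big(t,\frac vt\Big)\varphi(t)\frac{\D t}t=T\Theta(v)-\frac1{2\pi\I}\oint_{|z|=2v}L\Big(z,\frac vz\Big)\Theta(z)\frac{\D z}z .
\]
By \eqref{flat}, the last integral is $O(\|\Theta\|_*W(v))$. So are $b_0(v)\varphi(v)$ and the part of $\Lc\varphi(v)$ coming from $v<t<2v$. Consequently $\mathcal E=\Lc\varphi-T\Theta$ satisfies
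\[
|\mathcal E(v)|\leq C\|\Theta\|_*W(v),\qquad0<v\leq\delta .
\]
For $\delta/4\leq v\leq\delta$ this bound holds simply because $W\geq W(\delta/4)>0$.

Let $\psi$ be the bounded solution on $(0,\delta]$ of the Volterra equation
\[
b_1(v)\psi(v)-\int_0^vB(v,t)\psi(t)\,\D t=-\mathcal E(v).
\]
Since $W$ is nondecreasing, Gronwall's inequality gives $|\psi(v)|\leq C\|\Theta\|_*W(v)$. With this $\psi$, the left side of the equation in \eqref{volterra} equals
\[
\mathcal R(\lambda,h)(v)=T(\Theta_0h)(v)+\lambda T(\Theta_0\zeta)(v)+\int_0^\delta B(v,t)\psi(t)\,\D t .
\]

\emph{Step 3: an index argument.}
The last term is a bounded linear map from $\Cb\oplus H^2$ to the bounded holomorphic functions on $|v|<1/2$. It is therefore compact as a map into $H^2$. By Lemma \ref{toeplitz}, $\mathcal R:\Cb\oplus H^2\to H^2$ is Fredholm of index $1$. So $\mathcal R(\lambda,h)=0$ for some $(\lambda,h)\neq0$.

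For this pair, $\varphi\neq0$ and \eqref{volterra} holds. When $\Lc\varphi$ and $\psi$ are extended by zero, \eqref{volterra} becomes a Volterra equation for $\psi$ on $(0,1/4)$ with smooth kernel and smooth free term. So the extended $\psi$ is smooth. The function $g$ in \eqref{ansatz} is thus smooth and nonzero, and $Pg=0$. It belongs to $X_w$ because $t^{-\A-1}W(t)\leq Cw(t)$.
\end{proof}

\subsection{Centers on a convex hypersurface}

\begin{proof}[Proof of Theorem \ref{convex}]
We may assume that $g$ is real. Choose $t_0>0$ with $g(p,t)=0$ for $t\leq t_0$, and put $d(x)=\operatorname{dist}(x,\PD\Omega)$.

\emph{Step 1: a complex wave.}
For $p\in\PD\Omega$ and $t\in\Rb$ define the continuous functions
\[
a(p,t)=\int_0^\infty g(p,\rho)(\rho^2-t^2)_+^\A\rho\,\D\rho,\qquad
b(p,t)=1_{\{t>0\}}\int_0^\infty g(p,\rho)(t^2-\rho^2)_+^\A\rho\,\D\rho .
\]
We identify functions on $\PD\Omega\times\Rb$ with measures on $\Rb^{n+1}$ by means of $\D S\,\D t$. The function $a$ has compact support, and the hypothesis on $\supp g$ gives
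\begin{equation}\label{suppa}
\supp a\subset\{(p,t):|t|<\ell(p)\}.
\end{equation}

Up to a constant factor, $a(p,\cdot)$ is the Radon transform of the radial function $g(p,|\cdot|)$, and it is even in $t$. By the Fourier slice theorem, the spatial Fourier transform of $u=(E_+-E_-)*a$ is $c\,\widehat{P_\Omega g}(\xi)\sin(t|\xi|)/|\xi|$, where $P_\Omega g$ is considered on all of $\Rb^n$. So $u$ is the free wave with Cauchy data $(0,cP_\Omega g)$. It therefore vanishes for $x\in\Omega$, $|t|<d(x)$.

Now put
\begin{equation}\label{U}
U=u+e^{-\I\pi\A}E_+*b=E_+*(a+e^{-\I\pi\A}b)-E_-*a .
\end{equation}
This solves the wave equation in $\Omega\times\Rb$ and vanishes there for $|t|<d(x)$.

The function $A(p,z)=\int g(p,\rho)(\rho^2-z^2)^\A\rho\,\D\rho$ is holomorphic for $\operatorname{Im}z>0$ and polynomially bounded, uniformly in $p$. The Fourier transform of the measure $A(p,t+\I0)$ is thus supported where the variable dual to $t$ is nonnegative. For $t>-t_0$ we have $A(p,t+\I0)=a+e^{-\I\pi\A}b$. By Lemma \ref{micro}(c),
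\begin{equation}\label{oneside}
\text{over }\{t>-t_0\},\text{ no covector in }\WF(a+e^{-\I\pi\A}b)\text{ has negative time component.}
\end{equation}

\emph{Step 2: a first front would contain a normal ray.}
Let $U_+$ be the solution in $\Omega\times\Rb$ that equals $U$ for $t>0$ and vanishes for $t<d(x)$. Suppose that $U_+\neq0$, and put $\sigma(x)=\inf\{t:(x,t)\in\supp U_+\}\geq0$.

If $t_*<\sigma(x)$, then $U_+$ vanishes on $O\times(-\infty,t_*)$ for a small ball $O\subset\Omega$ about $x$. By Lemma \ref{micro}(d), it vanishes on the convex set $\{(y,t):y\in\Omega,\ t<t_*-\operatorname{dist}(y,O)\}$. Hence $\sigma(y)\geq\sigma(x)-|x-y|$. So $\sigma$ is finite and $1$-Lipschitz, and it extends continuously to $\overline\Omega$.

Let $\sigma_0\geq0$ be its minimum. Finite speed of propagation gives $\sigma\geq\sigma_0+d$, so the minimum is attained at some $q\in\PD\Omega$. Let $\mathbf n$ be the inner unit normal at $q$. Choose $\varrho>0$ such that the open ball with center $y=q+\varrho\mathbf n$ and radius $\varrho$ lies in $\Omega$. Then $d(x)\geq\varrho-|x-y|$, so
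\[
t+|x-y|\geq\sigma_0+\varrho\qquad\text{on }\supp U_+ .
\]
Put $x_1=q+\frac\varrho2\mathbf n$ and $t_1=\sigma_0+\frac\varrho2>0$. The Lipschitz bound forces $\sigma(x_1)=t_1$. Thus $(x_1,t_1)\in\supp U_+$, and equality holds there in the last display. By Lemma \ref{micro}(a),
\begin{equation}\label{front}
(x_1,t_1;\mathbf n,-1)\in\WF(U).
\end{equation}

\emph{Step 3: the normal ray carries no such singularity.}
We apply Lemma \ref{micro}(b) to the two terms on the right of \eqref{U}. In the first, the source may be cut off for $t>t_1+1$ without changing the term near $(x_1,t_1)$. By the description of $\WF(E_\pm)$, only points of $\PD\Omega\times\Rb$ on the line $s\mapsto(q+s\mathbf n,\sigma_0+s)$ can produce \eqref{front}. By convexity there are exactly two such points.

The earlier point is $(q,\sigma_0)$, and it can contribute only through $E_+$. It is excluded by \eqref{oneside}. The later point is $(q',\sigma_0+|q'-q|)$, where $q'$ is the other end of the normal chord from $q$, and it can contribute only through $E_-$. Since $\sigma_0+|q'-q|\geq\ell(q')$, it is excluded by \eqref{suppa}. This contradicts \eqref{front}. Hence $U=0$ in $\Omega\times(0,\infty)$.

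\emph{Step 4: conclusion.}
Since $n$ is even, $e^{-\I\pi\A}=\pm\I$, while $u$ and $E_+*b$ are real. It follows that $E_+*b=0$ in $\Omega\times\Rb$.

For $s>0$ let $v_s$ and $\beta_s$ be the Laplace transforms in $t$ of $E_+*b$ and $b$. Then $v_s=(s^2-\Delta)^{-1}(\beta_s\,\D S)$ belongs to $H^1(\Rb^n)$. It vanishes in $\Omega$, so its trace on $\PD\Omega$ is zero, and
\[
\int_{\Rb^n}\big(|\nabla v_s|^2+s^2v_s^2\big)\,\D x=\int_{\PD\Omega}\beta_sv_s\,\D S=0 .
\]
Thus $\beta_s=0$ for every $s>0$, and so $b=0$. For each $p$, the function $b(p,\cdot)$ is an Abel integral of $g(p,\cdot)$ in the variable $t^2$. Therefore $g=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It is enough to show that $\ell=\ell^*$. Let $[q,p]$ be a chord normal to $\PD\Omega$ at $q$. We must show that $\Omega$ lies in the ball with center $p$ and radius $|p-q|$.

Suppose first that the principal curvatures lie in $[\kappa,2\kappa]$. By Blaschke's rolling theorem \cite[Section 3.2]{S}, $\Omega$ contains the ball of radius $1/(2\kappa)$ tangent at $q$, and it is contained in the ball of radius $1/\kappa$ tangent at $q$. The first inclusion gives $|p-q|\geq1/\kappa$. The second then gives the claim.

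Now let $\Omega=\{x:Qx\cdot x<1\}$ be an ellipsoid with smallest and largest semiaxes $a_-$ and $a_+$, where $a_+^2\leq2a_-^2$. Then $p=q-\mu Qq$ with $\mu=2|Qq|^2/(Q^2q\cdot Qq)\geq2a_-^2\ge a_+^2$. For $x\in\PD\Omega$,
\[
|x-p|^2-|q-p|^2=|x-q|^2-\mu\,Q(x-q)\cdot(x-q)\leq0 ,
\]
which proves the claim.
\end{proof}

\end{document}
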